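\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_\ell}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\vP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A motivic analogue of Toda's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toda's theorem reduces the polynomial hierarchy to counting. Basu proved a complex analogue in the Blum--Shub--Smale model, with two restrictions. The hierarchy had to be compact, and counting meant computing the Poincar\'e polynomial, which, unlike cardinality, is not additive. We remove both restrictions. For every prime $\ell$, one evaluation of the virtual Poincar\'e polynomial with coefficients in $\F$ decides any language in the full polynomial hierarchy over $\C$. This invariant is a ring homomorphism on the Grothendieck ring of varieties. We also show that it is $\mathbf{PSPACE}$-hard. The proof restricts all quantifiers to finitely many points of one irreducible curve. It then uses unramified cohomology to express the ranks of exponentially large matrices, indexed by these points, through virtual Betti numbers.
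\end{abstract}
\maketitle

\section{Introduction}

\subsection{History and background}
Toda \cite{Toda} showed that a bounded number of alternating Boolean quantifiers can be traded for one exact count:
\[
\mathbf{PH}\subset\mathbf{P}^{\#\mathbf{P}}.
\]
The search for a counterpart in the Blum--Shub--Smale model \cite{BCSS} goes back to the introduction of real and complex counting classes \cite{Meer,BC}; see also \cite[\S6]{Bur}. Basu and Zell \cite{BZ} found one over $\mathbb{R}$, and Basu \cite{Basu} found one over $\C$. In both, the oracle returns a Poincar\'e polynomial, the quantifiers range over compact spaces, and the quantifier-free part defines a closed set.

Two of the problems in \cite[\S5]{Basu} concern the distance between this result and Toda's. One is to dispense with compactness. The other is to use an invariant that behaves like a number of points, so that its value on a disjoint union of constructible sets is the sum of its values on the pieces. The candidates named there are the Euler characteristic and the virtual Poincar\'e polynomial given by Hodge theory.

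We prove a Toda theorem that needs no compactness and uses an additive and multiplicative invariant, that is, a \emph{motivic measure}. The invariant is the virtual Poincar\'e polynomial, taken with coefficients in any finite prime field in place of $\Q$.

\subsection{Recent work}
The closest earlier result besides \cite{Basu} is due to Basu and Patel \cite{BP}. They treat algebraically closed fields of every characteristic, again for the compact hierarchy and the ordinary Poincar\'e polynomial.

For inputs with integer coefficients there are new upper bounds in the Turing model. Andrews, Garg and Schost \cite{AGS} count the solutions of a polynomial system within the counting hierarchy $\mathbf{CH}$, and real feasibility has also been placed in $\mathbf{CH}$ \cite{Mei,OAI}. These algorithms nest several counting operations and work on the bits of the input.

\subsection{Definitions of complexity classes}
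A \emph{circuit} is a straight-line program with the operations $+,-,\times$ and the constants $0,1$. A \emph{circuit with tests} may also have gates that send $h$ to $0$ if $h=0$ and to $1$ otherwise. The output $b$ of such a gate and one auxiliary variable $h^*$ are uniquely determined by
\begin{equation}\label{eq:test}
hh^*=b,\qquad h(1-b)=0,\qquad h^*(1-b)=0.
\end{equation}

Let $\mathbf{P}_\C$ be the class of languages decided in polynomial time by a machine over $\C$. The hierarchy $\mathbf{PH}_\C$ is obtained by putting a fixed number of polynomially long blocks of complex quantifiers in front of a predicate in $\mathbf{P}_\C$. We may simulate the machine by a circuit with tests and add an innermost existential block for the values of its gates. So a language in $\mathbf{PH}_\C$ is described by a polynomial time computable sequence of formulas
\begin{equation}\label{eq:Phi}
\Phi(x)=(\mathrm{Q}_1y^1\in\C^m)\cdots(\mathrm{Q}_\omega y^\omega\in\C^m)\;\phi(x,y^1,\dots,y^\omega),\qquad x\in\C^n.
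\end{equation}
Here $\omega$ is fixed, $\mathrm{Q}_j\in\{\exists,\forall\}$, and $\phi$ is an arbitrary Boolean combination of equations $f_a=0$, where the $f_a$ are given by circuits. The constants of the machine are included in $x$.

Fix a prime $\ell$. All cohomology below has coefficients in $\F$, and $b_i=\dim\HH^i$.

\begin{theorem}[{Gillet--Soul\'e \cite[\S3.3]{GS}; see also \cite{Bit}}]
There is a unique isomorphism invariant $\vP_Y(T)=\sum_i\beta_i(Y)T^i\in\Z[T]$ of complex varieties such that $\beta_i(Y)=b_i(Y)$ when $Y$ is smooth and projective, and $\vP_Y=\vP_Z+\vP_{Y\setminus Z}$ when $Z\subset Y$ is closed. It satisfies $\vP_{Y\times Z}=\vP_Y\vP_Z$.
\end{theorem}

This is the \emph{virtual Poincar\'e polynomial with coefficients in $\F$}. It extends additively to constructible sets. A bijective morphism is a piecewise isomorphism, so it preserves $\vP$. If $\dim Y=d$, resolution of singularities and induction show that $\vP_Y$ has degree $2d$ and that $\beta_{2d}(Y)$ is the number of $d$-dimensional irreducible components.

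\begin{definition}
A sequence of functions $F_n:\C^n\to\Z[T]$ is in $\#\mathbf{P}^{\mathrm{vir},\ell}_\C$ if there are a polynomial $p$ and a sequence $(S_n\subset\C^n\times\C^{p(n)})$ in $\mathbf{P}_\C$ such that $F_n(x)=\vP_{S_{n,x}}$, where $S_{n,x}$ is the fiber over $x$.
\end{definition}

\section{Statements of the main theorems}

\begin{theorem}[Motivic analogue of Toda's theorem]\label{thm:main}
For every prime $\ell$,
\[
\mathbf{PH}_\C\subset\mathbf{P}_\C^{\#\mathbf{P}^{\mathrm{vir},\ell}_\C}.
\]
One oracle call suffices.
\end{theorem}

The inclusion comes from an exact formula for truth values. Put $\gamma=\beta_{58}-\beta_{59}$.

\begin{theorem}\label{thm:identity}
Fix $\omega$. From a formula \eqref{eq:Phi} one can compute, in deterministic polynomial time, two systems of integer equations of degree at most two in $x$ and further variables, with the following property. For every $x\in\C^n$ they define varieties $Y_0(x)$ and $Y_1(x)$ of dimension $30$, and
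\[
\gamma(Y_0(x))-\gamma(Y_1(x))=
\begin{cases}1&\text{if $\Phi(x)$ is true,}\\0&\text{if $\Phi(x)$ is false.}\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:pspace}
In the Turing model, computing $\vP_Y$ for an affine variety $Y$ given by integer equations of degree at most two is $\mathbf{PSPACE}$-hard, even when $\dim Y=30$.
\end{theorem}

\begin{remark}
For integer inputs, the Euler characteristic $\vP_Y(-1)$ can be computed in polynomial time with an oracle in $\mathbf{CH}$ \cite{BCL,AGS}. Hence $\vP$ is strictly harder than the Euler characteristic unless $\mathbf{CH}=\mathbf{PSPACE}$. Our proof depends on $\ell$-torsion. It does not give Theorem~\ref{thm:main} for rational coefficients or for the Euler characteristic. For the compact hierarchy of \cite{Basu} the Euler characteristic does suffice, because that hierarchy is contained in $\mathbf{NP}_\C$ (Remark~\ref{rem:compact}).
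\end{remark}

\subsection{Outline of the main ideas and contributions}
The method of \cite{Basu,BP} detects whether a set is empty from the low-degree cohomology of its iterated joins. Additive invariants lose this information. For a set of $N$ points, the virtual Poincar\'e polynomial of the join of $p$ copies has degree at most $p$ as a polynomial in $N$, while $N$ can be exponentially large. We proceed differently, in three steps.

In Section~\ref{sec:alg} we restrict the quantifiers of $\Phi$ to a finite tree. Its leaves are the limits, as $t\to0$, of the solutions of a small system of equations, and these solutions can be placed on one irreducible curve. This step uses two known devices: infinitesimal deformation \cite{Canny,BPR}, and the replacement of generic constants by rapidly growing integers \cite{BCSS,Koiran}.

In Section~\ref{sec:top} we prove the main new ingredient, a formula for the $\F$-rank of a matrix indexed by such limits (Theorem~\ref{thm:rank}). We build a fibration whose degenerate fibers allow a cohomology class of the base to extend to a compactification exactly when its residues satisfy prescribed linear equations. Removing ramification by passing to a fibration is the method of Artin--Mumford \cite{AM} and Colliot-Th\'el\`ene--Ojanguren \cite{CTO}. Ekedahl \cite{Eke} used the fact that unramified Brauer groups can be detected in the Grothendieck ring.

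In Section~\ref{sec:proof} we evaluate the tree by a difference of two ranks, as in a span program \cite{KW}. Section~\ref{sec:future} lists open problems.

\section{Algebraic ingredients}\label{sec:alg}

\subsection{Monic systems}
For an algebraically closed field $K\supset\C$, let $K\la t\ra$ be the field of Puiseux series. The notation $t_1\ll\dots\ll t_r$ means that we work in $\Omega=\C\la t_r\ra\cdots\la t_1\ra$. This field is algebraically closed and has a lexicographic valuation with residue field $\C$. Elements of the valuation ring are called \emph{bounded}, and $\lim$ denotes the residue map.

\begin{definition}
A \emph{monic system} $\Sigma$ with parameters $x$, unknowns $z=(z_1,\dots,z_N)$ and infinitesimals $t_1\ll\dots\ll t_r$ consists of equations
\[
z_i^{d_i}=g_i(x,z,t_1,\dots,t_r)\qquad(1\le i\le N).
\]
We require that $d_i\ge2$ is prime to $\ell$, and that $g_i\in\C[x,z,t_1^{\pm1},\dots,t_r^{\pm1}]$ has total degree less than $d_i$ in $(x,z)$. A subtuple $y$ of $z$ is designated as the \emph{output}. The \emph{limit set} at $x\in\C^n$ is
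\[
L_\Sigma(x)=\{\lim y : z\in\Omega^N\text{ is a solution whose output $y$ is bounded}\}.
\]
\end{definition}

We write $D=\prod d_i$, and $E$ for a bound on the absolute values of the exponents of the $t_j$ in the $g_i$. The $g_i$ are given by circuits, with the $t_j^{-1}$ among the inputs, and the $d_i$ are written in binary. Thus $D$, a valid $E$, and bounds for all degrees have polynomial bit length and are easy to compute. Large powers are always formed by repeated squaring.

\begin{lemma}\label{lem:basic}
Consider equations $z_i^{d_i}=g_i(z)$, with $\deg g_i<d_i$, over a $\C$-algebra $K$.
\begin{enumerate}
\item[(a)] The quotient algebra is free of rank $D$. Hence a polynomial $h(z)$ has a norm $\Nm(h)\in K$, compatible with base change. Over an algebraically closed field, $\Nm(h)$ is the product of the values of $h$ at the $D$ solutions, counted with multiplicity.
\item[(b)] Let $K$ be an algebraically closed valued field. If all coefficients have valuation at least $-E$, where $E\ge0$, then so do all coordinates of all solutions. If $E=0$, reduction maps the solutions onto the solutions of the reduced system.
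\end{enumerate}
\end{lemma}

\begin{proof}
The leading monomials $z_i^{d_i}$ are pairwise coprime, so the monomials $\prod z_i^{a_i}$ with $a_i<d_i$ form a basis. This gives (a). If the least valuation of a coordinate is $-\mu<0$, attained at $z_i$, then $d_i\mu\le E+(d_i-1)\mu$, so $\mu\le E$. For the last assertion, reduce the factorization of $\Nm(u_0-\sum u_iz_i)$ into linear forms in the $u_i$.
\end{proof}

The same factorization shows that over $\C$ the multiset of solutions depends continuously on the coefficients. When there is one infinitesimal, it also shows that the complex solutions for small $t>0$ are the values of the Puiseux solutions, which converge.

\begin{lemma}\label{lem:one}
If $B>2DE$, the substitution $t_j=t^{B^{r-j}}$ changes none of the sets $L_\Sigma(x)$.
\end{lemma}

\begin{proof}
Fix $x$ and view $\Nm(u_0-\sum u_iy_i)$ as a Laurent polynomial in $t_1,\dots,t_r$. Its exponents lie in $[-DE,DE]$, by Lemma~\ref{lem:basic}(b) applied at $t_j=0$ and $t_j=\infty$. Its lexicographically lowest coefficient is a product of linear forms, one for each solution. A solution with bounded output contributes $u_0-\sum u_i\lim y_i$, and any other solution contributes a form not involving $u_0$. So this coefficient determines $L_\Sigma(x)$. The substitution preserves the strict order of the monomials, and therefore preserves the lowest coefficient.
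\end{proof}

\subsection{Finite ranges for the quantifiers}
Let $\Phi$ be as in \eqref{eq:Phi}, and let $L\subset(\C^m)^\omega$ be finite and nonempty. Define $\Phi^L$ by letting $y^j$ range only over the values for which $(y^1,\dots,y^j)$ is an initial segment of an element of $L$. A monic system $\Sigma$ is \emph{faithful} for $\Phi$ if, for every $x\in\C^n$, the set $L=L_\Sigma(x)$ is nonempty and $\Phi^L(x)\Leftrightarrow\Phi(x)$.

\begin{proposition}\label{prop:faithful}
For fixed $\omega$, one can compute in polynomial time a faithful monic system for $\Phi$ with integer coefficients and one infinitesimal.
\end{proposition}

The proof is an induction. We first show that a faithful system controls where the truth value of its formula can change.

\begin{lemma}\label{lem:control}
Let $\Sigma$ have one infinitesimal and be faithful for $\Phi$. In polynomial time, and without new constants, one can construct a monic system $\Sigma'$ with one infinitesimal and a polynomial $h$ such that $R=\Nm(h)\in\C[x,t^{\pm1}]$ has the following properties.
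\begin{enumerate}
\item[(a)] $R(x,\cdot)\ne0$ for every point $x$ over every extension field of $\C$.
\item[(b)] Let $W\subset\C^n$ be closed and irreducible, and let $r_W$ be the lowest coefficient of $R$ that does not vanish identically on $W$. Then $\Phi$ has constant truth value on $W\setminus\{r_W=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two copies of $\Sigma$, with unknowns $z,z'$ and outputs $y,y'$. Let $G$ consist of the polynomials $y_i$, $y_i-y_i'$ and $f_a(x,y)$. For $g\in G$, the polynomial $P_g(x,t,Z)=\Nm(Z-g)$ is monic of degree $D^2$ in $Z$. Put $B=D^2+1$. Let $\Sigma'$ consist of the two copies with $t$ replaced by $t^B$, and set $h=\prod_{g\in G}(t-g)(t^{-1}-g)$. Then
\[
R=\prod_{g\in G}P_g(x,t^B,t)\,P_g(x,t^B,t^{-1}).
\]
In each factor, distinct monomials $t^aZ^b$ of $P_g$ give distinct powers $t^{Ba\pm b}$. This proves (a).

For real $0<t<1$, call a complex number \emph{small} if its modulus is less than $t$, and \emph{large} if its modulus exceeds $1/t$. Define a truth value $\Phi_t(x)$ as follows. The $j$-th quantifier chooses a complex solution of $\Sigma$ at $(x,t^B)$ with no large output coordinate. If $j>1$, the first $j-1$ blocks of its output must differ from those of the preceding choice by small numbers. The atom $f_a=0$ is read as ``$f_a(x,y)$ is small'', where $y$ is the output of the last choice.

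For fixed $x$, a nonzero Puiseux root of $P_g(x,t^B,Z)$ has order $0$, or order of absolute value at least $B/D^2>1$. So for small $t$, being small means tending to $0$, and being large means being unbounded. By faithfulness, $\Phi_t(x)=\Phi(x)$ for all sufficiently small $t$.

Join two points of $W\setminus\{r_W=0\}$ by a path in this set. The function $r_W$ is the product of the lowest coefficients on $W$ of the factors of $R$, so these coefficients are bounded away from zero on the path. Hence, for small $t$, one monomial of $P_g(x,t^B,Z)$ dominates on the circle $|Z|=t$, and one dominates on $|Z|=1/t$, uniformly along the path. No value of any $g\in G$ at a pair of solutions lies on these circles. Fix such a $t$. The solutions move continuously along the path, and $\Phi_t$ depends only on which of these values are small or large. In particular it is unaffected by repeating a solution. So $\Phi_t$ is locally constant along the path. Taking $t$ small enough for both endpoints proves (b).
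\end{proof}

We also use the following \emph{persistence principle}. Let $V$ be an affine variety of pure dimension $c$ over an algebraically closed field $K$ of characteristic zero, and let $F_1,\dots,F_c\in K[V][t]$. Then every isolated common zero $p$ of the $F_i|_{t=0}$ is the reduction of a common zero in $V(K\la t\ra)$. Indeed, a component through $(p,0)$ of the zero set in $V\times\mathbb{A}^1$ has positive dimension and is not contained in $\{t=0\}$.

\begin{proof}[Proof of Proposition~\ref{prop:faithful}]
At first we allow the circuits to use a tuple $\xi$ of constants algebraically independent over $\Q$. The circuits themselves will not depend on the value of $\xi$. For $\omega=0$, take the system with no unknowns.

\emph{Step 1: adding a quantifier.}
Write $\Phi(x)=(\mathrm{Q}\,y\in\C^m)\Psi(x,y)$. Let $\Sigma$ be faithful for $\Psi$, with parameters $(x,y)$, and let $\Sigma',h,R$ be given by Lemma~\ref{lem:control}. Take affine linear forms $\Lambda_{ij}(y)$, for $0\le i\le n$ and $1\le j\le m$, whose coefficients are new independent constants. Introduce $t_0\ll t_1\ll\dots\ll t_{m+1}$, and put
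\[
h_j=h(x,y,z^j,t_j)\prod_{i=0}^n(t_j-\Lambda_{ij}(y)).
\]
The new system has unknowns $y,z^1,\dots,z^m,z$ and equations
\begin{gather}
\Sigma'(x,y,z^j,t_j),\qquad y_j^d=t_0^{-1}h_j\qquad(1\le j\le m),\label{eq:sample}\\
\Sigma(x,y,z,t_{m+1}).\label{eq:inner}
\end{gather}
We choose $d$ prime to $\ell$ and larger than the degrees of the $h_j$, so the system is monic. Its output is $y$ followed by the output of \eqref{eq:inner}.

Fix $x$, and let $L'$ be the set of limits of bounded $y$ in solutions of \eqref{eq:sample}. These solutions do not involve $t_{m+1}$. Apply Lemma~\ref{lem:basic}(b) to \eqref{eq:inner}, using the valuation with residue field $\C\la t_{m+1}\ra$. It shows that the new limit set is
\[
\{(y,v):y\in L',\ v\in L_\Sigma(x,y)\}.
\]
Let $S$ be either $\{y:\Psi(x,y)\}$ or its complement, and suppose $S\neq\emptyset$. To prove faithfulness it suffices to show that $L'$ meets $S$.

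\emph{Step 2: a flag ending in $S$.}
Put $R_j(y,t)=R(x,y,t)\prod_i(t-\Lambda_{ij}(y))$. Let $k_j$ be the algebraic closure of the field generated by $x$, the constants of $\Sigma$, and the coefficients of the $\Lambda_{ij'}$ with $j'\le j$. We construct irreducible varieties
\[
\C^m=W_0\supset W_1\supset\dots\supset W_m
\]
such that $W_j$ has dimension $m-j$, is defined over $k_j$, and meets $S$. Moreover $W_j$ will be a component of $W_{j-1}\cap\{r_j=0\}$, where $r_j$ is the lowest coefficient of $R_j$ that is not identically zero on $W_{j-1}$.

Given $W=W_{j-1}$, it is enough to find a zero of $r_j$ in $S\cap W$ and take a component through it. Up to sign, $r_j$ is the product of $r_{\{x\}\times W}$ and those $\Lambda_{ij}$ that are not identically zero on $W$. If the first factor has a zero in $S\cap W$, we are done. Otherwise Lemma~\ref{lem:control}(b) shows that $S$ contains the open subset $W'$ of $W$ on which this factor is nonzero. Since $x$ has transcendence degree at most $n$, one of the $n+1$ forms $\Lambda_{0j},\dots,\Lambda_{nj}$ has coefficients algebraically independent over $k_{j-1}$. Its hyperplane meets the positive-dimensional variety $W'$ without containing it. This gives the required zero.

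Thus $W_m=\{y^*\}$ with $y^*\in S$.

\emph{Step 3: $y^*$ belongs to $L'$.}
Let $K_m=\C$ and $K_{j-1}=K_j\la t_j\ra$. The set
\[
Z_j=\{y\in W_j(K_j):R_i(y,t_i)=0\text{ for all }i>j\}
\]
is finite. To see this, impose the $m-j$ equations one at a time. When the equation with index $i$ is imposed, each existing component is defined over an algebraically closed field over which $t_i$ is transcendental. By Lemma~\ref{lem:control}(a), the equation does not vanish identically on that component.

By descending induction, $Z_j$ contains a point with limit $y^*$. This is clear for $j=m$. Such a point of $Z_j$ lies on $W_{j-1}$ and is a common zero of the $m-j+1$ functions $r_j$ and $R_i(\cdot,t_i)$, $i>j$. It is an isolated zero, by the finiteness argument applied to each component of $W_{j-1}\cap\{r_j=0\}$. On $W_{j-1}$, a suitable power of $t_j$ times $R_j(\cdot,t_j)$ is a polynomial in $t_j$ with constant term $r_j$. Persistence gives the desired point of $Z_{j-1}$.

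At the resulting point of $Z_0$, Lemma~\ref{lem:basic}(a) provides solutions $z^j$ of $\Sigma'(x,y,z^j,t_j)$ with $h_j=0$. These equations form a square system in $y,z^1,\dots,z^m$ with finitely many solutions. Applying persistence to $h_j-t_0y_j^d$ gives a solution of \eqref{eq:sample} with $\lim y=y^*$.

So the new system is faithful, and Lemma~\ref{lem:one} reduces it to one infinitesimal. Each quantifier block increases the size polynomially, and $\omega$ is fixed.

\emph{Step 4: integer constants.}
Let $\Theta\subset\mathbb{R}^p$ be the set of real values of $\xi$ for which the final system is faithful. It contains all algebraically independent real tuples. A point lies in the limit set if and only if, for every $\varepsilon>0$, it is within $\varepsilon$ of the output of a complex solution with $0<t<\varepsilon$. Hence $\Theta$ is defined over $\mathbb{R}$ by a formula with a bounded number of quantifier blocks and polynomially many variables, whose polynomials have singly exponential degrees and bit sizes.

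By \cite[Theorem~14.16]{BPR}, eliminating blocks of sizes $n_1,\dots,n_b$ from a formula with $p$ free variables, degrees at most $\Delta$ and bit sizes at most $\tau$ produces integer polynomials whose degrees and bit sizes are at most $\tau\Delta^{O(n_1)\cdots O(n_b)O(p)}$. So $\Theta$ is determined by the signs of nonzero integer polynomials with degrees and bit sizes less than some $G=2^e$, where $e$ is a fixed polynomial in the input size.

Take $\xi_j=2^{G^j}$. The substitution $\xi_j=Z^{G^{j-1}}$ merges no monomials of these polynomials, and $Z=2^G$ exceeds the Cauchy bound for the roots of the resulting univariate polynomials. So none of them vanishes at $\xi$. Their signs at $\xi$ equal their signs at nearby algebraically independent tuples, and therefore $\xi\in\Theta$. These integers are computed by $pe$ squarings.
\end{proof}

\subsection{Passing to one irreducible curve}

\begin{lemma}\label{lem:curve}
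From a monic system with one infinitesimal and $N\ge1$ unknowns one can compute in polynomial time another one, with infinitesimal $s$ and the same $d_i$ and limit sets, such that the following holds for every $x$. The equations define a reduced irreducible curve $C_0\subset\C^*\times\C^N$. On its smooth projective model, $s$ has degree $D$, has a single pole, and has order prime to $\ell$ at each zero and at the pole. Every $z_i$ has a pole at the pole of $s$.
\end{lemma}

\begin{proof}
Introduce $t_0\ll t$, write $z_0=t_0t$, and replace the equations by
\[
z_i^{d_i}=g_i+t_0^{d_i-1}z_{i-1}.
\]
By Lemma~\ref{lem:basic}(b) the limit sets do not change. By Lemma~\ref{lem:one} we may then put $t_0=t^A$, where $A=2D(E+\max d_i)+1$.

Consider a solution in Puiseux series in $1/t$, with degrees normalized by $\deg t=1$. Let $\mu=\max_{i\ge1}\deg z_i$. If $\mu>A+1$, then at an index attaining the maximum,
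\[
d_i\mu\le\max\{E+(d_i-1)\mu,\ A(d_i-1)+\mu\}<d_i\mu,
\]
which is absurd. Thus $\deg g_i\le E+(d_i-1)(A+1)<Ad_i$. Starting from $\deg z_0=A+1$, induction gives
\[
\deg z_i=A+\frac1{d_1\cdots d_i}.
\]
Now put $t=s^{\ell^e}$, with $e$ minimal such that $\ell^e\ge D$. Since $\ell\nmid D$, the degree of $z_N$ with respect to $s$ still has denominator $D$. So the $D$-dimensional quotient algebra over $\C(s)$ is a field, totally ramified at $s=\infty$. By freeness, the coordinate ring of $C_0$ embeds in this field.

Before the last substitution, the ramification indices over $t=0$ were at most $D$, so their $\ell$-parts divide $\ell^e$. The substitution removes these $\ell$-parts.
\end{proof}

\section{Topological ingredients}\label{sec:top}

The aim of this section is the following formula.

\begin{theorem}[Rank formula]\label{thm:rank}
Suppose we are given a monic system $\Sigma$ with integer coefficients, one infinitesimal and $k\ge1$ outputs, and circuits with tests computing functions $M_0,M_1:\C^n\times\C^k\times\C^k\to\{0,1\}$. Let $M_i(x)$ be the matrix $(M_i(x,y,y'))_{y,y'\in L_\Sigma(x)}$ over $\F$. In polynomial time one can compute two systems of integer equations of degree at most two that define, for every $x$, varieties $Y_0(x),Y_1(x)$ of dimension $30$ with
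\[
\gamma(Y_0(x))-\gamma(Y_1(x))=\rank M_1(x)-\rank M_0(x).
\]
\end{theorem}

\subsection{Virtual Betti numbers and residues}
We identify singular and \'etale cohomology and fix a primitive $\ell$-th root of unity. The following facts are standard; see \cite[\S3]{CT}. For a field $K\supset\C$ we have $\HH^1(K)=K^*/K^{*\ell}$. The cup product $(f,g)\in\HH^2(K)$ is bilinear, and $(f,f)=(f,-1)=0$. For $\kappa\supset\C$ there is a residue map
\[
\partial:\HH^2(\kappa((\pi)))\to\HH^1(\kappa),
\]
compatible with extensions of $\kappa$. For units $f,g$ it satisfies $\partial(f,g)=0$ and $\partial(\pi,g)=\bar g$.

Let $Y$ be a dense open subset of a smooth connected variety $\bar Y$, and let $Z_1,\dots,Z_r$ be the prime divisors of $\bar Y$ outside $Y$. Removing a closed set of codimension two does not affect $\HH^1$ or $\HH^2$, and $\HH^1$ of a smooth variety injects into that of its function field. So the Gysin sequence gives an exact sequence
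\begin{equation}\label{eq:gysin}
0\to\HH^1(\bar Y)\to\HH^1(Y)\to\F^r\to\HH^2(\bar Y)\to\HH^2(Y)\xrightarrow{\partial}\bigoplus_i\HH^1(\C(Z_i)).
\end{equation}
When $\bar Y$ is projective, write $\HH^2_{\mathrm{nr}}(Y)$ for the image of $\HH^2(\bar Y)$ in $\HH^2(Y)$. Its elements are called \emph{unramified}.

\begin{lemma}\label{lem:nr}
Let $Y$ be smooth, connected and quasi-projective, of dimension $d$.
\begin{enumerate}
\item[(a)] A class in $\HH^2(Y)$ is unramified if and only if its pullback to every point of $Y$ over every field $\kappa((\pi))$, with $\kappa\supset\C$, has residue zero.
\item[(b)] $\beta_{2d-2}(Y)-\beta_{2d-1}(Y)=\dim\HH^2_{\mathrm{nr}}(Y)-b_1(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth projective compactification $\bar Y$. A $\kappa((\pi))$-point extends to a $\kappa[[\pi]]$-point of $\bar Y$, so classes coming from $\bar Y$ have residue zero. For the converse, use the completions of $\C(Y)$ at the $Z_i$ and \eqref{eq:gysin}. This proves (a). Additivity and Poincar\'e duality give $\beta_{2d-1}(Y)=b_1(\bar Y)$ and $\beta_{2d-2}(Y)=b_2(\bar Y)-r$. Counting dimensions in \eqref{eq:gysin} gives (b).
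\end{proof}

\subsection{Diagonal hypersurfaces}
Put $q=\ell^3$. For $a\ne0$, let $\Gamma(a,\lambda)\subset\PP^4$ be the hypersurface
\[
X_0^q+\bigl(1+\lambda^q(a+a^{-1})\bigr)X_1^q+a^2X_2^q+a^3X_3^q+a^4X_4^q=0.
\]
This is a variant of the classical diagonal forms that have no zeros over a valued field. The parameter $\lambda$ decides whether the obstruction is present.

\begin{lemma}\label{lem:diag}
Let $a,\lambda\in\kappa((\pi))$ with $a\neq0$ and $\kappa\supset\C$, and let $w$ be the valuation.
\begin{enumerate}
\item[(a)] If $\Gamma(a,\lambda)$ has a $\kappa((\pi))$-point and $\ell\nmid w(a)$, then $w(\lambda)>0$.
\item[(b)] If $q\,w(\lambda)>|w(a)|$, then it has a $\kappa((\pi))$-point.
\item[(c)] If $w(a)=0$, then it has a $\kappa'((\pi))$-point for some field $\kappa'$ in which $\kappa$ is algebraically closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $w(\lambda)\le0$. The second coefficient has valuation $qw(\lambda)-|w(a)|$. So the valuations of the five coefficients are congruent modulo $q$ to $0,\pm1,2,3,4$ times $w(a)$. These are distinct, because $q\ge8$ and $w(a)$ is prime to $q$. The nonzero terms of the equation then have distinct valuations and cannot sum to zero.

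(b) The second coefficient is congruent to $1$ modulo $\pi$, so it is a $q$-th power. Take $X_2=X_3=X_4=0$.

(c) The section $X_1=0$ reduces to a smooth, geometrically integral surface. Let $\kappa'$ be its function field, and lift the generic point by Hensel's lemma.
\end{proof}

\subsection{Proof of the rank formula}
Fix $x$. The circuits constructed below do not depend on its value.

\emph{Step 1: the base.}
Apply Lemma~\ref{lem:curve}, and let $C$ be the smooth projective model of $C_0$. Let $X$ be the set of zeros of $s$, let $\infty$ be its pole, and put $\bar X=X\cup\{\infty\}$. For $P\in\bar X$ put $e_P=\ord_Ps$. Then $\ell\nmid e_P$ and $|e_P|\le D$. The function $\delta=s/(1+s^2)$ has order $|e_P|$ at $P$. The limit set consists of the values $y(P)$ at those $P\in X$ where all outputs are regular.

Put
\[
C^\circ=C\setminus\bar X,\qquad U=C^\circ\times C^\circ\times\C^*,\qquad K=\C(U).
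\]
A function $f$ on $C$ is written $f$ on the first factor and $f'$ on the second. The third coordinate is $u$.

An \emph{arc} is a $\C$-embedding of $\C(C\times C)$, or of $K$, in a field $\kappa((\pi))$. We write $w$ for the induced valuation. If $w(s)>0$ and $w(\delta'^2/s)>0$, then $w$ restricts on the two factors to positive multiples of $\ord_P$ and $\ord_Q$, for some $(P,Q)\in X\times\bar X$. In that case we say that the arc is \emph{centered at $(P,Q)$}.

Every pair in $X\times\bar X$ occurs. Choose formal parameters at $P$ and $Q$ with $s=\tau^{e_P}$ and $s'=\tau'^{\,e_Q}$. With $\alpha$ transcendental, substitute
\begin{equation}\label{eq:arc}
\tau=\pi^{|e_Q|},\qquad\tau'=\alpha\pi^{e_P}.
\end{equation}
This is injective on $\C[[\tau,\tau']]$, and it gives $w(s)=w(\delta')=e_P|e_Q|$.

\emph{Step 2: a rational function encoding the matrix.}
Let $M$ be $M_0$ or $M_1$. For each output $y_j$ put
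\[
v_j=\frac1{1+\delta y_j^{D+2}},\qquad\tilde y_j=v_jy_j.
\]
These functions are regular at every $P\in\bar X$. Their values are $1$ and $y_j(P)$ if $y_j$ is regular at $P$, and both vanish otherwise. Define a matrix on $X\times\bar X$ by
\begin{equation}\label{eq:tilde}
\tilde M(P,Q)=M(x,\tilde y(P),\tilde y(Q))\prod_jv_j(P)v_j(Q).
\end{equation}
It differs from $M(x)$ only by repeated or zero rows and columns, so it has the same rank. Its column at $\infty$ is zero.

Take a circuit with tests for the right side of \eqref{eq:tilde}, ending in a test gate. Feed it $x$ and the rational functions $v_j,\tilde y_j,v_j',\tilde y_j'$, and replace every test gate by
\[
h\longmapsto\frac{h^{8D}}{h^{8D}+s^2}.
\]
Call the resulting rational function $J$.

Consider an arc centered at $(P,Q)$, and put $\nu=w(s)/(2D)$. We claim that at every gate the new value differs from the exact value at $(P,Q)$ by an element of valuation at least $\nu$. For inputs this holds because $w(s)/e_P$ and $w(\delta')/|e_Q|$ are at least $\nu$. Ring operations preserve the claim. Now consider a test gate with input $h$. If the exact input is nonzero, then $w(h)=0$. If it is zero, then $w(h^{8D})\ge4w(s)$. In both cases the denominator is nonzero and the error in the output has valuation at least $2w(s)$.

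This proves the claim. It also shows that $J$ is well defined and that $w(J-\tilde M(P,Q))\ge2w(s)$. Put $\theta=1+(s-1)J$. Then on every arc centered at $(P,Q)$,
\begin{equation}\label{eq:theta}
\theta/s^{\tilde M(P,Q)}\equiv1\pmod\pi.
\end{equation}

\emph{Step 3: the fibration.}
Consider the nine hypersurfaces $\Gamma(a,\lambda)$ over $K$ with
\[
a\in\{s,\ s',\ u\},\qquad\lambda\in\Lambda=\{s,\ \delta'^2/s,\ u/\theta-1\}.
\]
Their coefficients are nonzero. Indeed, $a+a^{-1}$ has a pole of order prime to $\ell$, so it is not a $q$-th power.

Let $V\subset C_0\times C_0\times\C^*$ be the open set on which the following are nonzero, for both $M_0$ and $M_1$: all denominators used above, all coefficients of the hypersurfaces, and the Jacobian determinants with respect to $z$ of the two copies of the equations of $C_0$. Then $V$ is a dense open subset of $U$. Let
\[
Y\subset V\times(\PP^4)^9
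\]
be the fiber product over $V$ of the nine hypersurfaces belonging to $M$. It is smooth and projective over $V$, connected, and of dimension $3+27=30$.

By the Lefschetz hyperplane theorem and the K\"unneth formula, the cohomology of $(\PP^4)^9$ relative to a fiber of $Y$ vanishes in degrees at most three. By the Leray spectral sequence, the same holds for $V\times(\PP^4)^9$ relative to $Y$. Hence
\[
\HH^1(Y)=\HH^1(V),\qquad\HH^2(Y)=\HH^2(V)\oplus\F^9.
\]
The last summand is spanned by divisor classes, which are unramified.

Suppose that $\eta\in\HH^2(V)$ is unramified on $Y$. Complete $K$ at a prime divisor of $U$, obtaining a field $\kappa((\pi))$ in which $s,s',u$ are units. Nine applications of Lemma~\ref{lem:diag}(c) lift this arc to a $\kappa'((\pi))$-point of $Y$, with $\kappa$ algebraically closed in $\kappa'$. The map $\HH^1(\kappa)\to\HH^1(\kappa')$ is injective, so $\eta$ has residue zero along the divisor. By \eqref{eq:gysin}, $\eta$ comes from $\HH^2(U)$.

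Let $\mathcal N\subset\HH^2(U)$ be the space of classes that are unramified on $Y$. Lemma~\ref{lem:nr}(b) now gives
\begin{equation}\label{eq:gamma}
\gamma(Y)=\dim\mathcal N+9-b_1(V)-\dim\ker\bigl(\HH^2(U)\to\HH^2(V)\bigr).
\end{equation}
Only the first term on the right depends on whether $M$ is $M_0$ or $M_1$.

\emph{Step 4: the unramified classes.}
A class in $\HH^1(C^\circ)$ is represented by a function $f$ whose order at every point of $C^\circ$ is divisible by $\ell$. For $P\in\bar X$ put $\rho_P(f)=\ord_P(f)/e_P\in\F$. As $C^\circ$ is a connected punctured Riemann surface, the image of $\rho=(\rho_P)_P$ is the hyperplane
\[
\mathcal H=\Bigl\{(r_P)\in\F^{\bar X}:\sum_Pe_Pr_P=0\Bigr\}.
\]
By the K\"unneth formula, $\HH^2(U)$ is the direct sum of three tensor products, spanned by the classes $(f,g')$, $(u,g')$ and $(f,u)$, with $f,g\in\HH^1(C^\circ)$. Define a linear map $c:\HH^2(U)\to\F^{X\times\bar X}$ by
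\[
c(f,g')_{PQ}=\rho_P(f)\rho_Q(g),\qquad c(u,g')_{PQ}=\tilde M(P,Q)\rho_Q(g),\qquad c(f,u)=0.
\]
We claim that $\mathcal N=\ker c$.

Call an arc of $K$ \emph{special} if $w(\lambda)>0$ for all $\lambda\in\Lambda$. A special arc is centered at some $(P,Q)$. Modulo $\ell$-th powers in $\kappa((\pi))$ we then have
\[
f=s^{\rho_P(f)},\qquad g'=s'^{\,\rho_Q(g)},\qquad u=s^{\tilde M(P,Q)},
\]
the last by \eqref{eq:theta}. Since $(s,s)=0$, a special arc pulls back every $\eta\in\HH^2(U)$ to
\begin{equation}\label{eq:pull}
c(\eta)_{PQ}\cdot(s,s').
\end{equation}

Let $c(\eta)=0$, and complete $\C(Y)$ at a boundary divisor of a smooth projective compactification. This gives an arc of $K$ over which all nine hypersurfaces have points. By Lemma~\ref{lem:diag}(a), either the arc is special, or $\ell$ divides $w(s)$, $w(s')$ and $w(u)$. In the first case the pullback of $\eta$ vanishes by \eqref{eq:pull}. In the second case $\ell$ divides $w(f)$ and $w(g')$ for all $f,g\in\HH^1(C^\circ)$, because the $e_P$ are prime to $\ell$. Then $\eta$ pulls back to a sum of cup products of units, which has residue zero. So $\eta\in\mathcal N$ by \eqref{eq:gysin}.

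Conversely, let $\eta\in\mathcal N$ and $(P,Q)\in X\times\bar X$. Put $\mu=e_P|e_Q|$. Extend the arc \eqref{eq:arc} to $K$ by $u=\theta\cdot(1+\alpha'\pi^\mu)$, where $\alpha'$ is a second transcendental and $\kappa=\C(\alpha,\alpha')$. Then $w(\lambda)=\mu$ for all $\lambda\in\Lambda$, and $|w(a)|\le\mu$ for $a=s,s',u$. The arc is special, and it lifts to $Y$ by Lemma~\ref{lem:diag}(b). So the class \eqref{eq:pull} has residue zero by Lemma~\ref{lem:nr}(a). But $(s,s')=\mu e_Q(\pi,\alpha)$ has nonzero residue. Hence $c(\eta)_{PQ}=0$, which proves the claim.

\emph{Step 5: the dimension count.}
The projection $\mathcal H\to\F^X$ is bijective, since $\ell\nmid e_\infty$. So $c$ maps the span of the classes $(f,g')$ onto $\F^X\otimes\mathcal H$. This space has dimension $|X|^2$, and it is the kernel of the map that sends a matrix to its row sums weighted by the $e_Q$. The weighted row sums of $c(u,g')$ are
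\[
\Bigl(\sum_{Q\in X}\tilde M(P,Q)\,e_Q\,\rho_Q(g)\Bigr)_{P\in X}.
\]
As $g$ varies, these vectors fill the column space of $\tilde M$. Therefore
\[
\dim\mathcal N=b_2(U)-|X|^2-\rank M(x).
\]
Together with \eqref{eq:gamma}, this is the asserted identity for the two varieties $Y$.

\emph{Step 6: equations.}
All functions above, including the Jacobian determinants, have circuits with divisions that can be constructed in polynomial time. Represent each point of $\PP^4$ by the vector whose first nonzero coordinate is $1$; a circuit with tests checks this normalization. Introduce a variable for every gate, using \eqref{eq:test} for tests, and a variable for the inverse of each quantity required to be nonzero. We obtain integer equations of degree at most two whose zero set maps to $Y$ by a bijective morphism. This zero set has the same dimension and the same virtual Poincar\'e polynomial as $Y$. \qed

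\section{Proofs of the main theorems}\label{sec:proof}

In the next proposition the number $\omega$ is part of the input.

\begin{proposition}\label{prop:game}
Given $\Phi$ and a faithful monic system for it, one can compute in polynomial time a monic system with one more unknown, and circuits with tests $M_0,M_1$, such that $\rank M_1(x)-\rank M_0(x)$ is $1$ if $\Phi(x)$ is true and $0$ otherwise.
\end{proposition}

\begin{proof}
Let $L$ be the limit set at $x$. Choose the least $d\ge\omega+2$ prime to $\ell$, and add an output unknown $z$ with equation $\prod_{j=0}^{d-1}(z-j)=0$. The limit set becomes $\{0,\dots,d-1\}\times L$.

The initial segments $y|_j=(y^1,\dots,y^j)$ of the elements of $L$ are the nodes of a rooted tree of depth $\omega$. Take an unknown $p(\sigma)\in\F$ for every node $\sigma$. To the index $(j,y)$ attach the linear equation
\[
\begin{array}{ll}
p(y)=0&\text{if $j=0$ and $\phi(x,y)$ is false},\\[2pt]
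p(y|_{j-1})+\sum_{\sigma\text{ child of }y|_{j-1}}p(\sigma)=0&\text{if $1\le j\le\omega$ and $\mathrm{Q}_j=\exists$},\\[2pt]
p(y|_{j-1})+p(y|_j)=0&\text{if $1\le j\le\omega$ and $\mathrm{Q}_j=\forall$},
\end{array}
\]
and the equation $0=0$ in all other cases.

The entry of $M_0$ in row $(j,y)$ and column $(j',y')$ is the coefficient of $p(y'|_{j'})$ in this equation, or zero if $j'>\omega$. Define $M_1$ in the same way, but attach the equation $p(\mathrm{root})=0$ to the indices with $j=\omega+1$. Every entry is computed by testing $j$ and $j'$, comparing initial segments of $y$ and $y'$, and evaluating $\phi$. Repeated columns do not affect ranks. So the difference of the ranks is $1$ if the equations of $M_0$ have a solution with $p(\mathrm{root})\ne0$, and is $0$ otherwise.

Call a node true if the corresponding subformula of $\Phi^L(x)$ holds. In any solution, $p(\sigma)\ne0$ implies that $\sigma$ is true, by induction from the leaves. Conversely, suppose that the root is true. Starting there, keep one true child of each kept existential node and all children of each kept universal node. Put $p=(-1)^j$ on the kept nodes of depth $j$, and $p=0$ elsewhere. This is a solution with $p(\mathrm{root})=1$. Finally, $\Phi^L(x)\Leftrightarrow\Phi(x)$ by faithfulness.
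\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Apply Proposition~\ref{prop:faithful}, Proposition~\ref{prop:game} and Theorem~\ref{thm:rank} in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Describe the language by formulas \eqref{eq:Phi} and apply Theorem~\ref{thm:identity}. Query the oracle on the disjoint union of $Y_0(x)$ and $Y_1(x)\times\C^{31}$. The answer is $\vP_{Y_0(x)}+T^{62}\vP_{Y_1(x)}$. Both $\vP_{Y_0(x)}$ and $\vP_{Y_1(x)}$ have degree $60$, so both can be read from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Write a quantified Boolean sentence in the form \eqref{eq:Phi}, with $m=1$ and no parameters, reading $y^j\ne0$ as ``true''. Let $d\in\{2,3\}$ be prime to $\ell$. The monic system $(y^j)^d=(y^j)^{d-1}$, $1\le j\le\omega$, has limit set $\{0,1\}^\omega$, so it is faithful. Apply Proposition~\ref{prop:game} and Theorem~\ref{thm:rank}, neither of which needs a bound on $\omega$.
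\end{proof}

\begin{remark}\label{rem:compact}
The compact hierarchy of \cite{Basu} is contained in $\mathbf{NP}_\C$. In a compact formula, the subformula $\Psi(x,y)$ following any quantifier defines a Zariski closed set. Suppose that $x$, including the machine constants, has $n$ coordinates, and let $\xi^0,\dots,\xi^n$ be points whose coordinates are together algebraically independent over $\Q$. For every $x$, one of these points is generic over $\Q(x)$. Hence $\forall y\,\Psi(x,y)$ is equivalent to $\bigwedge_i\Psi(x,\xi^i)$. This is the elimination of generic quantifiers of \cite{Koiran}. It removes a fixed number of universal blocks at polynomial cost, and the constants can be made integers as in Step~4 of Proposition~\ref{prop:faithful}. Counting complex solutions reduces to the Euler characteristic \cite{BCL}, so that invariant decides the compact hierarchy.
\end{remark}

\section{Future directions}\label{sec:future}
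\begin{enumerate}
\item Does Theorem~\ref{thm:main} hold with rational coefficients, or with the Euler characteristic alone? Ramification of order $\ell$ kills a residue modulo $\ell$ but never a nonzero rational residue, so Section~\ref{sec:top} would need a replacement.
\item Is the rational virtual Poincar\'e polynomial computable within $\mathbf{CH}$? By Theorem~\ref{thm:pspace}, a positive answer would show that the complexity of virtual Betti numbers depends on the coefficient field, unless $\mathbf{CH}=\mathbf{PSPACE}$.
\item Extend Theorem~\ref{thm:main} to algebraically closed fields of positive characteristic different from $\ell$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AGS} R.~Andrews, A.~Garg and \'E.~Schost, \emph{Hilbert's Nullstellensatz is in the counting hierarchy}, arXiv:2602.17904.
\bibitem{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. 25 (1972).
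\bibitem{Basu} S.~Basu, \emph{A complex analogue of Toda's theorem}, Found. Comput. Math. 12 (2012); arXiv:0912.2652.
\bibitem{BP} S.~Basu and D.~Patel, \emph{Connectivity of joins, cohomological quantifier elimination, and an algebraic Toda's theorem}, arXiv:1812.07483.
\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.
\bibitem{BZ} S.~Basu and T.~Zell, \emph{Polynomial hierarchy, Betti numbers, and a real analogue of Toda's theorem}, Found. Comput. Math. 10 (2010).
\bibitem{Bit} F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).
\bibitem{BCSS} L.~Blum, F.~Cucker, M.~Shub and S.~Smale, \emph{Complexity and real computation}, Springer, 1998.
\bibitem{Bur} P.~B\"urgisser, \emph{Intractability of Hilbert's Nullstellensatz implies algebraic hardness of permanent}, arXiv:2606.25121.
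\bibitem{BC} P.~B\"urgisser and F.~Cucker, \emph{Counting complexity classes for numeric computations II: Algebraic and semialgebraic sets}, J. Complexity 22 (2006).
\bibitem{BCL} P.~B\"urgisser, F.~Cucker and M.~Lotz, \emph{Counting complexity classes for numeric computations III: Complex projective sets}, Found. Comput. Math. 5 (2005).
\bibitem{Canny} J.~Canny, \emph{Generalised characteristic polynomials}, J. Symbolic Comput. 9 (1990).
\bibitem{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Birational invariants, purity and the Gersten conjecture}, Proc. Sympos. Pure Math. 58, Part 1, Amer. Math. Soc., 1995.
\bibitem{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. 97 (1989).
\bibitem{Eke} T.~Ekedahl, \emph{A geometric invariant of a finite group}, arXiv:0903.3148.
\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996).
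\bibitem{KW} M.~Karchmer and A.~Wigderson, \emph{On span programs}, Proc. 8th Structure in Complexity Theory Conference, 1993.
\bibitem{Koiran} P.~Koiran, \emph{Randomized and deterministic algorithms for the dimension of algebraic varieties}, Proc. 38th FOCS, 1997.
\bibitem{Meer} K.~Meer, \emph{Counting problems over the reals}, Theoret. Comput. Sci. 242 (2000).
\bibitem{Mei} A.~Meiburg, \emph{$\exists\mathbb{R}\subseteq\mathsf{CH}$}, arXiv:2610.10514.
\bibitem{OAI} OpenAI, \emph{Existential--universal real sentences in the counting hierarchy}, preprint, 2026, github.com/openai/math.
\bibitem{Toda} S.~Toda, \emph{PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput. 20 (1991).
\end{thebibliography}
\end{document}
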